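\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,a4wide}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\ep}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\Sp}{\mathbb S^2}

\begin{document}

\title[Point vortices on $\mathbb S^2$ and torque balance]
{A short proof of the $C^1$ regularization of point vortices on $\mathbb S^2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Sakajo and Zou that a nondegenerate
traveling system of point vortices on $\Sp$ is a limit of traveling solutions of
the Euler equation with $C^1$ vorticity of power type. In rescaled stereographic
coordinates, and modulo affine functions, the problem is regular at the point
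vortex limit, so one application of the implicit function theorem solves it. An
exact identity for the torque on each vortex then removes the linear terms.
Nondegeneracy is assumed only modulo rotations. The same construction covers the
linear profile, for which the vorticity is Lipschitz.
\end{abstract}

\maketitle

{\small\noindent{\bf Keywords:} Euler equation on the sphere; point vortices;
plasma problem; implicit function theorem; torque balance.

\noindent{\bf 2020 MSC} Primary: 76B47; Secondary: 76B03, 35J61.}

\section{Introduction}

Let $\Sp\subset\R^3$ be the unit sphere, with area element $dS$, colatitude
$\theta$ and longitude $\varphi$, and let $e=(0,0,1)$. If the sphere turns about
$e$ with angular speed $\nu$, the vorticity $\omega$ of an ideal fluid on it obeys
\begin{equation}\label{euler}
\partial_t\omega+(\nabla\psi\times x)\cdot\nabla(\omega-2\nu\cos\theta)=0,
\qquad -\Delta_{\Sp}\psi=\omega .
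\end{equation}
The second equation is solvable exactly when $\int_{\Sp}\omega\,dS=0$, and a
stream function is then
\[
\psi(x)=\int_{\Sp}G(x,x')\,\omega(x')\,dS(x'),\qquad
G(x,x')=-\frac1{2\pi}\ln\frac{|x-x'|}{2},
\]
where $|x-x'|$ is the distance in $\R^3$. The regularization problem asks for
rigidly moving solutions of \eqref{euler} that approach a given relative
equilibrium of point vortices.

For planar flows, three methods are in common use. Variational arguments were
developed by Turkington \cite{T} and by Smets and Van Schaftingen \cite{SV}. Cao,
Liu and Wei \cite{CLW} applied a Lyapunov--Schmidt reduction to the semilinear
equation for the stream function. The third method rescales the vortices so that
the point vortex limit becomes a regular perturbation. It was used for patches by
Wan \cite{Wan}, Hmidi and Mateu \cite{HM} and Hassainia and Wheeler \cite{HW}, for
patches and Lipschitz vorticities by Long, Wang and Zeng \cite{LWZ}, and for hollow
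vortices by Chen, Walsh and Wheeler \cite{CWW}.

On the sphere, Cao, Li and Wang \cite{CLiW} regularized an odd-symmetric pair by a
variational method. Sakajo and Zou treated general configurations, by patches in
\cite{SZ1} and by $C^1$ vorticities in \cite{SZ2}. The proof in \cite{SZ2} is a
Lyapunov--Schmidt reduction. It builds an approximate solution and a truncated
approximate kernel, obtains uniform linear estimates by blow-up, expands the free
boundary to set up a contraction, and finally expands the reduced equations. Our
purpose is to prove the results of \cite{SZ2} without these steps.

Take $\nu=0$. A function $\omega(\theta,\varphi+Wt)$ solves \eqref{euler} if
$\omega$ is locally a function of $\psi+W\cos\theta$. Fix $W\in\R$ and nonzero
circulations $\kappa_1,\dots,\kappa_N$ with $\sum_i\kappa_i=0$, and write
\[
\sigma_i=\operatorname{sign}\kappa_i,\qquad m_i=|\kappa_i|.
\]
Point vortices at distinct points $p_1,\dots,p_N$ travel with speed $W$ when
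$p=(p_1,\dots,p_N)$ is a critical point of the Kirchhoff--Routh function
\begin{equation}\label{KR}
\mathcal K(z)=\sum_{i<l}\kappa_i\kappa_l\,G(z_i,z_l)+W\sum_i\kappa_i\,e\cdot z_i .
\end{equation}
Put $\mathfrak g=\R e$ if $W\ne0$, and $\mathfrak g=\R^3$ if $W=0$. The function
$\mathcal K$ is invariant under rotations about every axis in $\mathfrak g$, so its
Hessian $\mathcal H$ at $p$ vanishes in the corresponding directions. We call $p$
\emph{nondegenerate} if the kernel contains nothing else:
\begin{equation}\label{nd}
\ker\mathcal H=\{(b\times p_1,\dots,b\times p_N)\mid b\in\mathfrak g\}.
\end{equation}

Fix $\delta>0$ such that the caps $B_\delta(p_i)\subset\Sp$ have disjoint closures.
For $\gamma\ge1$, we seek a function $\psi_\ep$ and flux constants $\mu_{i,\ep}$ with
\begin{equation}\label{main}
-\Delta_{\Sp}\psi_\ep=\omega_\ep
=\frac1{\ep^2}\sum_{i=1}^N\sigma_i\mathbf 1_{B_\delta(p_i)}(\Phi_{i,\ep})_+^\gamma,
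\qquad \Phi_{i,\ep}:=\sigma_i(\psi_\ep+W\cos\theta)-\mu_{i,\ep}.
\end{equation}
The vortex sets are $\Omega_{i,\ep}=B_\delta(p_i)\cap\{\Phi_{i,\ep}>0\}$. As in
\cite{SZ2}, we assume that no $p_i$ is a pole, so that the results can be stated in
the coordinates $(\theta,\varphi)$. For a point $z=(\theta,\varphi)$ and $s>0$, let
\[
\mathcal A_{z,s}(y)=\Big(\theta+sy_1,\ \varphi+\frac{sy_2}{\sin\theta}\Big)\in\Sp .
\]
We write $D_r$ for the disc $\{|y|<r\}$ in $\R^2$. For $\gamma>1$, let $w_\gamma$
be the positive radial solution of $-\Delta w=w^\gamma$ in $D_1$ that vanishes on
$\partial D_1$, continued by $w_\gamma'(1)\ln|y|$ outside $D_1$.

\begin{theorem}\label{thm1}
Let $\gamma>1$, let $p$ be a nondegenerate critical point of $\mathcal K$, and set
$r_i=(2\pi|w_\gamma'(1)|/m_i)^{(\gamma-1)/2}$. For all small $\ep>0$ there are
constants $\mu_{i,\ep}$, a solution $\psi_\ep\in C^3(\Sp)$ of \eqref{main} and points
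$z_{i,\ep}$ with the following properties as $\ep\to0^+$.
\begin{itemize}
\item[(i)] $\int_{B_\delta(p_i)}\omega_\ep\,dS=\kappa_i$, and
$\omega_\ep\rightharpoonup\sum_i\kappa_i\boldsymbol\delta_{p_i}$ as measures.
\item[(ii)] $z_{i,\ep}\to p_i$, and for any $s=s_{i,\ep}$ with $s/\ep\to r_i$,
\begin{align*}
(s/\ep)^{\frac2{\gamma-1}}\,\Phi_{i,\ep}\circ\mathcal A_{z_{i,\ep},s}
&\to w_\gamma&&\text{in }C^3(\overline{D_2}),\\
\sigma_i\ep^2(s/\ep)^{\frac{2\gamma}{\gamma-1}}\,\omega_\ep\circ\mathcal A_{z_{i,\ep},s}
&\to (w_\gamma)_+^\gamma&&\text{in }C^1(\overline{D_2}).
\end{align*}
\item[(iii)] $\partial\Omega_{i,\ep}$ is a strictly convex $C^2$ curve of the form
\[
\big\{\mathcal A_{z_{i,\ep},\ep}\big((r_i+t_{i,\ep}(\alpha))(\cos\alpha,\sin\alpha)\big)
\mid\alpha\in[0,2\pi)\big\},\qquad \|t_{i,\ep}\|_{C^2}\to0 .
\]
\end{itemize}
\end{theorem}

The restriction $\nu=0$ costs nothing: as noted in \cite{SZ1,SZ2}, the vorticity
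$\omega_\ep+2\nu\cos\theta$ travels with speed $W-\nu$ on the rotating sphere.

For $\gamma=1$, let $\tau$ be the first positive zero of the Bessel function $J_0$.
Let $w_1=J_0(|y|)$ in $D_\tau$, continued by $\tau J_0'(\tau)\ln(|y|/\tau)$, and put
$\kappa_*=\int_{D_\tau}w_1\,dy$.

\begin{theorem}\label{thm2}
Let $\gamma=1$ and let $p$ be a nondegenerate critical point of $\mathcal K$. For all
small $\ep>0$ there are constants $\mu_{i,\ep}$, a solution $\psi_\ep\in C^2(\Sp)$ of
\eqref{main} and points $z_{i,\ep}\to p_i$ such that {\rm(i)} and {\rm(iii)} hold
with $r_i=\tau$. Moreover, for every $\beta\in(0,1)$,
\begin{align*}
\frac{\kappa_*}{m_i}\,\Phi_{i,\ep}\circ\mathcal A_{z_{i,\ep},\ep}&\to w_1
&&\text{in }C^{2,\beta}(\overline{D_{2\tau}}),\\
\frac{\kappa_*}{\kappa_i}\,\ep^2\omega_\ep\circ\mathcal A_{z_{i,\ep},\ep}&\to (w_1)_+
&&\text{in }C^{0,\beta}(\overline{D_{2\tau}}).
\end{align*}
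Both limits hold in every $C^k$ on compact subsets of
$\overline{D_{2\tau}}\setminus\partial D_\tau$.
\end{theorem}

\begin{remark}
These are Theorems 1.1 and 1.2 of \cite{SZ2}, with the following adjustments.

(a) The Hessian of $\mathcal K$ is never invertible at a critical point off the
poles, since its kernel contains $(e\times p_i)_i$. Nondegeneracy therefore has to
be understood as in \eqref{nd}, which is weaker than invertibility and does occur.
For example, let $N=2$, $\kappa_1=-\kappa_2=\kappa>0$ and $|W|>\kappa/(4\pi)$. Then
$\mathcal K=\frac{\kappa^2}{2\pi}\ln\frac{|d|}2+W\kappa\,e\cdot d$ with $d=z_1-z_2$.
As a function of $d\in\R^3$, this has a critical point at $-\kappa e/(2\pi W)$ with
invertible Hessian. Over that point the map $z\mapsto d$ is a submersion whose fiber
is one orbit of rotations about $e$, so \eqref{nd} holds.

(b) The self-interaction terms in \cite[(1.5)]{SZ2} are constants and have been
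dropped. That formula also has the opposite sign in front of $W$. The sign in
\eqref{KR} is the one compatible with \eqref{main}; see \eqref{T0} and \eqref{T1}.

(c) Since $\psi_\ep$ has size $|\ln\ep|$ in the vortices, the flux constant must be
subtracted in (ii). We have also supplied the signs $\sigma_i$ and written
$|w_\gamma'(1)|$ for $w_\gamma'(1)$. The scale $s\in(0,1)$ of \cite{SZ2} is then
given by $k(s)/k(\ep)=r_i^{-2/(\gamma-1)}$, where $k(s)=s^{-2/(\gamma-1)}|\ln s|$. It
satisfies $s/\ep\to r_i$, because $k$ decreases and
$k(t\ep)/k(\ep)\to t^{-2/(\gamma-1)}$.

(d) For $\gamma=1$, convergence in $C^3$ and $C^1$ is stated in \cite{SZ2} on all of
$D_{2\tau}$. This cannot hold across $\partial D_\tau$, where
$-\Delta w_1=(w_1)_+$ is not differentiable. Theorem \ref{thm2} gives it everywhere
else.
\end{remark}

Our proof belongs to the third method above and is closest to \cite{LWZ,HW}. The use
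of conservation laws to make up for the degeneracy caused by symmetry appears in
\cite{HW,CWW}. Removing a finite-dimensional error by a Pohozaev-type identity is
also a familiar device in gluing constructions; see for instance \cite{PR}. In
contrast with \cite{LWZ,HW}, the free boundary is not among our unknowns. We solve an
integral equation on a fixed disc, modulo affine functions. The constants absorb
every term containing $\ln\ep$, and the linear functions absorb the degeneracy due to
translations. The positions are determined by the torques on the vortices, in which
the singular self-interaction cancels exactly. The only outside tools are the
implicit function theorem, the Fredholm alternative and the classical estimates for
the Newtonian potential.

Section \ref{sec2} contains the construction and the proof of Theorem \ref{thm1}.
Section \ref{sec3} gives the two changes needed for Theorem \ref{thm2}.

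\section{The construction for $\gamma>1$}\label{sec2}

Write $f(t)=t_+^\gamma$ and $\Gamma(y)=-\frac1{2\pi}\ln|y|$. For a disc $D$, the map
$\rho\mapsto\Gamma*\rho$ is bounded from $L^4(D)$ to
$W^{2,4}(D)\subset C^{1,1/2}(\overline D)$, and hence compact into
$C^1(\overline D)$. On functions compactly supported in $D$ it is bounded from
$C^{k,\beta}$ to $C^{k+2,\beta}(\overline D)$ for $0<\beta<1$. See
\cite[Chapters 4, 7 and 9]{GT}.

\subsection{The rescaled problem}

Let $w$ be the radial solution of $-\Delta w=f(w)$ in $\R^2$ with $w(0)=1$. The
quantity $-tw'(t)=\int_0^tf(w(s))s\,ds$ is positive and nondecreasing for $t>0$, so
$w$ decreases strictly and has exactly one zero. For $A>0$, the scaling
$Aw(A^{(\gamma-1)/2}y)$ preserves the equation and multiplies $\int f(w)$ by $A$.
Hence there is a unique radial function $U_i$ with
\[
-\Delta U_i=f(U_i)\ \text{ in }\R^2,\qquad \int_{\R^2}f(U_i)\,dy=m_i .
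\]
Explicitly, $U_i(y)=r_i^{-2/(\gamma-1)}w_\gamma(y/r_i)$, and $U_i>0$ exactly in
$D_{r_i}$. The function $U_i-\Gamma*f(U_i)$ is radial and harmonic, hence constant.
Put $U=(U_1,\dots,U_N)$, $R=3\max_ir_i$, $D=D_R$, and
\[
X=\{v\in C^1(\overline D)\mid\nabla v(0)=0\},\qquad
\Pi v=v-v(0)-\nabla v(0)\cdot y .
\]
The kernel of $\Pi:C^1(\overline D)\to X$ consists of the affine functions.

For a point $q$ near one of the $p_i$, identify $T_q\Sp$ with $\R^2$ by the
orthonormal frame $(\partial_\theta,\partial_\varphi/\sin\theta)$. The stereographic
chart centered at $q$ is
\[
P_q(\xi)=\frac{(4-|\xi|^2)\,q+4\xi}{4+|\xi|^2},\qquad \xi\in T_q\Sp .
\]
With $\lambda(\xi)=4/(4+|\xi|^2)$, it satisfies
\begin{equation}\label{chord}
|P_q(\xi)-P_q(\xi')|^2=\lambda(\xi)\lambda(\xi')|\xi-\xi'|^2,
\qquad dS=\lambda(\xi)^2d\xi .
\end{equation}

The unknowns are $u\in X^N$ near $U$ and $z\in(\Sp)^N$ near $p$. The parameter
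$\ep$ ranges over a full neighborhood of $0$ in $\R$. Define functions $\rho_i$,
compactly supported in $D$, and measures $\omega_i$ on $\Sp$ by
\[
\rho_i(y)=\lambda(\ep y)^2f(u_i(y)),\qquad
\int g\,d\omega_i=\sigma_i\int_Dg(P_{z_i}(\ep y))\,\rho_i(y)\,dy .
\]
For $\ep>0$, the measure $\omega_i$ has density $\sigma_i\ep^{-2}f(u_i(y))$ at
$P_{z_i}(\ep y)$, $y\in D$. For $\ep=0$ and $u=U$, it is the point vortex
$\kappa_i\boldsymbol\delta_{z_i}$. Set
\[
\psi=\sum_l\int G(\cdot,x')\,d\omega_l(x'),\qquad \Psi=\psi+W\,e\cdot x,
\]
\[
h_i(\xi)=-\frac{m_i}{4\pi}\ln\lambda(\xi)+\sigma_iW\,e\cdot P_{z_i}(\xi)
+\sigma_i\sum_{l\ne i}\int G(P_{z_i}(\xi),x')\,d\omega_l(x').
\]
If $\ep>0$ and $\int\rho_i=m_i$, then taking logarithms in \eqref{chord} gives
\begin{equation}\label{split}
\sigma_i\Psi(P_{z_i}(\ep y))=\Gamma*\rho_i(y)+h_i(\ep y)+\text{constant}.
\end{equation}
We therefore define
\begin{equation}\label{F}
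F_i(\ep,u,z)=\Pi\big[u_i-\Gamma*\rho_i-h_i(\ep\,\cdot)\big]+\int_D\rho_i\,dy-m_i\ \in X .
\end{equation}
Evaluation at $y=0$ shows that $F_i=0$ if and only if $\int\rho_i=m_i$ and the
function in brackets is affine.

The torque on the $i$th vortex is the vector
\begin{equation}\label{T}
T_i(\ep,u,z)=W\int x\times e\,d\omega_i(x)
+\frac1{2\pi}\sum_{l\ne i}\iint\frac{x\times x'}{|x-x'|^2}\,d\omega_i(x)\,d\omega_l(x').
\end{equation}
Since $x\times\nabla_xG(x,x')=\frac{x\times x'}{2\pi|x-x'|^2}$, we have
\begin{equation}\label{T0}
T_i(0,U,z)=z_i\times\nabla_{z_i}\mathcal K(z).
\end{equation}
This kernel is antisymmetric, which has two consequences. First, for $\ep>0$ the
omitted term $l=i$ converges absolutely and equals zero, so
\begin{equation}\label{T1}
T_i=\int x\times\nabla\Psi\,d\omega_i .
\end{equation}
Second, the double integrals cancel in $\sum_iT_i$, so $b\cdot\sum_iT_i=0$ for all
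$b\in\mathfrak g$. In other words,
\begin{equation}\label{T2}
T=(T_1,\dots,T_N)\perp Z:=\{(b,\dots,b)\mid b\in\mathfrak g\}\subset(\R^3)^N .
\end{equation}
Let $E=\prod_iT_{p_i}\Sp\subset(\R^3)^N$, let $Y=E\cap Z^\perp$, and let $Q$ be the
orthogonal projection onto $Y$. With $F=(F_1,\dots,F_N)$, the system to be solved is
\begin{equation}\label{system}
F(\ep,u,z)=0,\qquad QT(\ep,u,z)=0 .
\end{equation}

\begin{lemma}\label{smooth}
The maps $F$ and $T$ are of class $C^1$ near $(0,U,p)$, and they vanish at that point.
\end{lemma}

\begin{proof}
Since $f\in C^1(\R)$, the map $(\ep,u_i)\mapsto\rho_i\in L^4(D)$ is $C^1$. So is the
map $(\ep,u_i)\mapsto\Gamma*\rho_i\in C^1(\overline D)$. Different vortices stay a
positive distance apart. Hence $h_i(\ep y)$ and $T_i$ are sums of smooth functions
and of integrals of $\rho_l$ or $\rho_i(y)\rho_l(y')$ against kernels that are smooth
in $(\ep,z,y,y')$. This proves the first claim. At $\ep=0$ the function
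$h_i(\ep\,\cdot)$ is constant, so
\begin{equation}\label{F0}
F_i(0,u,z)=\Pi\big[u_i-\Gamma*f(u_i)\big]+\int_Df(u_i)\,dy-m_i ,
\end{equation}
which vanishes at $u_i=U_i$. Finally, $T(0,U,p)=0$ by \eqref{T0}.
\end{proof}

\subsection{The linear problem}

The derivative of \eqref{F0} at $U_i$ is
\[
L_iv=\Pi\big[v-\Gamma*(Vv)\big]+\int_DVv\,dy,\qquad
V=\gamma U_i^{\gamma-1}\mathbf 1_{D_{r_i}} .
\]
The next lemma plays the part of the nondegeneracy theorems of Dancer and Yan
\cite{DY} and Flucher and Wei \cite{FW}. We prove it directly, by the usual
separation of variables.

\begin{lemma}\label{linear}
The operator $L_i:X\to X$ is an isomorphism.
\end{lemma}

\begin{proof}
As $L_i$ is the identity plus a compact operator, it suffices to prove injectivity.
Let $L_iv=0$. Then $\int Vv=0$ and $v-\Gamma*(Vv)$ is affine. In particular,
$-\Delta v=Vv$ in $D_{r_i}$, where $V$ is smooth. For $n\ge0$ and $0\le t\le r_i$, let
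\[
v_n(t)=\frac1{2\pi}\int_0^{2\pi}v(t\cos\alpha,t\sin\alpha)\,
\mathrm e^{-\mathrm in\alpha}\,d\alpha .
\]
Then $v_n''+v_n'/t-n^2v_n/t^2+Vv_n=0$ on $(0,r_i)$. Two solutions of this equation
that are $C^1$ up to $t=0$ are proportional, because $t$ times their Wronskian is
constant and tends to $0$.

For $n=0$, the scaling of $U_i$ provides the solution
$\zeta=U_i+\frac{\gamma-1}2\,y\cdot\nabla U_i$. It satisfies
\[
\int V\zeta=\int\Big(\gamma f(U_i)+\frac{\gamma-1}2\,y\cdot\nabla f(U_i)\Big)
=\gamma m_i-(\gamma-1)m_i=m_i\ne0 .
\]
Thus $\int Vv=0$ forces $v_0=0$.

For $n=1$, translation provides the solution $g=-U_i'$. It is positive on $(0,r_i]$,
and $g'(0)=f(U_i(0))/2>0$. Thus $\nabla v(0)=0$ forces $v_1=0$.

For $n\ge2$, affine functions do not contribute, and the Fourier series of $\Gamma$
gives
\[
v_n(t)=\frac1{2n}\int_0^{r_i}\Big(\frac{\min(t,s)}{\max(t,s)}\Big)^nV(s)\,v_n(s)\,s\,ds .
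\]
Since $\partial_1U_i=\Gamma*(V\partial_1U_i)$, the function $g$ satisfies the same
identity with $n=1$. The number $M=\sup_{(0,r_i]}|v_n|/g$ is finite, because
$v_n(t)=O(t)$. Comparing the two identities and using $V\ge0$, we obtain
$|v_n|\le Mg/n$. Hence $M=0$.

Therefore $v=0$ in $D_{r_i}$. Then $Vv=0$, so $v$ is affine and vanishes on all of $D$.
\end{proof}

\subsection{Solution of the rescaled problem}

\begin{lemma}\label{ift}
For small $|\ep|$, system \eqref{system} has a solution $(u_\ep,z_\ep)$ that is $C^1$
in $\ep$ and equals $(U,p)$ at $\ep=0$.
\end{lemma}

\begin{proof}
Let $J$ be the isometry $(\eta_i)_i\mapsto(p_i\times\eta_i)_i$ of $E$. By \eqref{T0},
$\partial_zT(0,U,p)=J\mathcal H$. The range of $\mathcal H$ is the orthogonal
complement of its kernel in $E$. Since
$\eta_i\cdot(b\times p_i)=b\cdot(p_i\times\eta_i)$, condition \eqref{nd} says that $J$
maps this range onto $Y$. Restrict $z$ to a submanifold $\Sigma$ through $p$ whose
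tangent space is a complement of $\ker\mathcal H$. Then $J\mathcal H:T_p\Sigma\to Y$
is an isomorphism. The expression \eqref{F0} depends only on $u_i$, so the derivative
of $(F,QT)$ with respect to $(u,z)$ at $(0,U,p)$ is
\[
\begin{pmatrix}\operatorname{diag}(L_1,\dots,L_N)&0\\ {*}&J\mathcal H\end{pmatrix}:
X^N\times T_p\Sigma\to X^N\times Y .
\]
It is invertible by Lemma \ref{linear}, and the implicit function theorem applies.
\end{proof}

\subsection{The $2N$ linear terms}

From now on $\ep>0$ and $(u,z)=(u_\ep,z_\ep)$. By $F=0$ and \eqref{split}, we have
$\int\rho_i=m_i$, and there are $\mu_i\in\R$ and $a_i\in\R^2$, depending on $\ep$,
such that
\begin{equation}\label{affine}
\sigma_i\Psi(P_{z_i}(\xi))-\mu_i=u_i(\xi/\ep)+a_i\cdot\xi,\qquad \xi\in\ep D .
\end{equation}
The support of the positive measure $\sigma_i\omega_i$ shrinks to $p_i$, so
\begin{equation}\label{weak}
\sigma_i\omega_i\rightharpoonup m_i\boldsymbol\delta_{p_i}.
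\end{equation}

\begin{lemma}\label{balance}
For small $\ep>0$, the vector $a=(a_1,\dots,a_N)$ is zero.
\end{lemma}

\begin{proof}
Insert \eqref{affine} into \eqref{T1}. The term containing $u_i$ contributes
$\ep^{-2}\int_{\Sp}x\times\nabla\phi\,dS$, where $\phi\in C^1(\Sp)$ equals
$(u_i(\xi/\ep))_+^{\gamma+1}/(\gamma+1)$ on $P_{z_i}(\ep D)$ and zero elsewhere. This
integral vanishes because rotations preserve $dS$. What remains is
\[
T_i=\sigma_i\int x\times\nabla\big(a_i\cdot P_{z_i}^{-1}(x)\big)\,d\omega_i(x)
=m_i\,p_i\times a_i+o(|a_i|),
\]
by \eqref{weak}, where $a_i$ is regarded as a vector in $T_{p_i}\Sp$. Suppose that
$a\ne0$ along a sequence $\ep\to0$. Then a subsequence of $T/|a|$ converges to a
nonzero vector of $E$. This vector lies in $Y$ by \eqref{T2}, and it is orthogonal to
$Y$ because $QT=0$. This is a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm1}.}
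Take $\psi_\ep=\psi$, $\mu_{i,\ep}=\mu_i$ and $z_{i,\ep}=z_i$. Since
$\sum_i\kappa_i=0$, we have $-\Delta_{\Sp}\psi_\ep=\sum_i\omega_i$. By Lemma
\ref{balance}, $u_i(y)=\Phi_{i,\ep}(P_{z_i}(\ep y))$ on $D$. Use this formula to extend
$u_i$ to all $y$ with $P_{z_i}(\ep y)\in B_\delta(p_i)$. Equation \eqref{main} follows
once we show that $u_i<0$ outside $D$.

By \eqref{split}, the extended function satisfies
\begin{equation}\label{rep}
u_i(y)=u_i(0)+\Gamma*\rho_i(y)-\Gamma*\rho_i(0)+h_i(\ep y)-h_i(0).
\end{equation}
On $P_{z_i}^{-1}(B_\delta(p_i))$, the function $h_i$ and each of its derivatives are
bounded independently of $\ep$. Also $\rho_i\to f(U_i)$ uniformly. Hence $u_i\to U_i$
locally uniformly in $\R^2$, and
\[
u_i(y)\le C-\frac{m_i}{2\pi}\ln(|y|-R)\qquad\text{for }|y|>R .
\]
The inequality gives $u_i<0$ for $|y|\ge R'$, with $R'$ independent of $\ep$. The
convergence gives $u_i<0$ for $R\le|y|\le R'$ when $\ep$ is small. This proves
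\eqref{main}, and (i) follows from $\int\rho_i=m_i$ and \eqref{weak}.

We turn to (ii). Since $u_i\to U_i$ in $C^1(\overline D)$, we have $\rho_i\to f(U_i)$
in $C^1$, and \eqref{rep} gives $u_i\to U_i$ in $C^2(\overline D)$. Then $\rho_i$ is
bounded in $C^{1,\beta}$ with $\beta=\min(\gamma-1,1)$, so it converges in
$C^{1,\beta/2}$. Thus $\psi_\ep\in C^3(\Sp)$, and \eqref{rep} yields
\begin{equation}\label{C3}
u_i\to U_i\quad\text{in }C^3(\overline D).
\end{equation}
The charts $P_q$ and $\mathcal A_{q,1}$ depend smoothly on $q$ and agree to first order
at the origin. Consequently, if $s/\ep\to c>0$, then
\begin{equation}\label{charts}
\ep^{-1}P_{z_i}^{-1}\big(\mathcal A_{z_i,s}(y)\big)\to cy
\quad\text{in }C^k_{\rm loc}(\R^2)\text{ for every }k .
\end{equation}
Take $c=r_i$. Since $r_i^{2/(\gamma-1)}U_i(r_iy)=w_\gamma(y)$, the first limit in (ii)
follows from \eqref{C3} and \eqref{charts}. Applying $f$ to it gives the second.

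For (iii), take $s=\ep$ in \eqref{charts}. Then
$\Phi_{i,\ep}\circ\mathcal A_{z_i,\ep}\to U_i$ in $C^2(\overline{D_{2r_i}})$, and for
small $\ep$ we have
$\Omega_{i,\ep}\subset P_{z_i}(\ep D_{3r_i/2})\subset\mathcal A_{z_i,\ep}(D_{2r_i})$.
The function $U_i$ vanishes only at radius $r_i$, and $U_i'(r_i)<0$. Hence the zero
set of $\Phi_{i,\ep}\circ\mathcal A_{z_i,\ep}$ in $D_{2r_i}$ is a polar graph
$|y|=r_i+t_{i,\ep}(\alpha)$ with $t_{i,\ep}\to0$ in $C^2$. Its curvature tends to
$1/r_i$, so $\partial\Omega_{i,\ep}$ is strictly convex in the coordinates
$(\theta,\varphi)$. The round metric, pulled back by $\mathcal A_{z_i,\ep}$ and divided
by $\ep^2$, tends smoothly to the Euclidean metric. So the geodesic curvature is
$(1+o(1))/(r_i\ep)$, which is positive as well. \qed

\section{The construction for $\gamma=1$}\label{sec3}

For $\gamma=1$ the radial profile is $U_i=(m_i/\kappa_*)w_1$, and $r_i=\tau$. Apart
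from the explicit formula for $U_i$, the assumption $\gamma>1$ entered Section
\ref{sec2} twice: in the first sentence of the proof of Lemma \ref{smooth}, and in the
proof of \eqref{C3}. The following lemma replaces the first use.

\begin{lemma}\label{nem}
The map $u\mapsto u_+$ is of class $C^1$ from a neighborhood of $U_i$ in $X$ to
$L^4(D)$, with derivative $v\mapsto\mathbf 1_{\{u>0\}}v$.
\end{lemma}

\begin{proof}
If $u$ is close to $U_i$ in $C^1$, then $\nabla u\ne0$ on $\{u=0\}$, so this set has
measure zero. By dominated convergence, $u\mapsto\mathbf 1_{\{u>0\}}$ is continuous
into $L^4(D)$ near $U_i$. The lemma now follows from
\[
(u+v)_+-u_+=v\int_0^1\mathbf 1_{\{u+tv>0\}}\,dt .\qedhere
\]
\end{proof}

\noindent{\bf Proof of Theorem \ref{thm2}.}
By Lemma \ref{nem}, Lemmas \ref{smooth}--\ref{balance} hold for $\gamma=1$. The first
two paragraphs of the proof of Theorem \ref{thm1} then give a solution of \eqref{main}
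that satisfies (i) and \eqref{rep}. The functions
$\rho_i=\lambda(\ep y)^2(u_i)_+$ are uniformly Lipschitz, so they converge to $(U_i)_+$
in $C^{0,\beta}$ for every $\beta<1$. Thus $\psi_\ep\in C^2(\Sp)$, and by \eqref{rep},
$u_i\to U_i$ in $C^{2,\beta}(\overline D)$.

Near any point of $D\setminus\partial D_\tau$, the function $u_i$ has a fixed sign for
small $\ep$, so $\rho_i$ equals either $\lambda(\ep y)^2u_i$ or $0$ there. Repeated
interior estimates for $-\Delta u_i=\rho_i-\ep^2(\Delta h_i)(\ep y)$ give $u_i\to U_i$
in $C^k_{\rm loc}(D\setminus\partial D_\tau)$ for every $k$. The stated limits follow
from \eqref{charts} with $s=\ep$. The proof of (iii) used only convergence in $C^2$,
so it applies unchanged. \qed

\end{document}
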